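\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Steady gradient Ricci solitons with a compact split limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,f)$ be a complete steady gradient Ricci soliton, and suppose that one sequence $(M,R(p_i)g;p_i)$ converges to a product $N\times\RR$ with $N$ closed. We prove that $N$ is a shrinking Ricci soliton and that every blow-down of $M$ is a cylinder over this same soliton. The only further assumption is one of the following: the points $p_i$ move outward along an integral curve of $\nabla f$; the local minimum points of $f$ form a bounded set; or $\Ric(\nabla f,\nabla f)\ge0$ away from a compact set. This removes the noncollapsing and sectional curvature hypotheses from the alternative principle of Zhao and Zhu, in every dimension. Together with a theorem of Chan and Lai, it characterizes the Bryant soliton by a single blow-down sequence.
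\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Steady gradient Ricci solitons model type II singularities of the Ricci flow, and their classification starts from their geometry at infinity. Brendle proved that the Bryant soliton is the only nonflat $\kappa$-noncollapsed example in dimension $3$ \cite{Br1}, and the only asymptotically cylindrical example with positive sectional curvature in higher dimensions \cite{Br2}. Chan and Lai have recently removed the curvature assumption from the second result \cite{CL}. Asymptotic cylindricality is a condition on \emph{every} sequence of points going to infinity. We study what follows from \emph{one} sequence.

Throughout, $(M^n,g,f)$, $n\ge3$, is a complete connected steady gradient Ricci soliton which is not Ricci-flat. By \cite{Ham,Ch}, after scaling,
\begin{equation}\label{soliton}
\Ric=\nabla^2f,\qquad R+|\nabla f|^2=1,\qquad R>0.
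\end{equation}
Let $\phi_t$ be the flow of $-\nabla f$, so that $g(t)=\phi_t^*g$ is a Ricci flow, and let $\rho$ be the distance from a fixed point. We call $(N,h)$ a \emph{split limit} along $p_i\in M$ if
\begin{equation}\label{split}
(M,R(p_i)g;p_i)\longrightarrow(N\times\RR,h+dz^2;p_\infty)
\end{equation}
in the smooth Cheeger--Gromov sense. Only one time slice is required to converge.

Zhao and Zhu \cite[Theorem 0.2]{ZZ1} considered $4d$ $\kappa$-noncollapsed solitons with sectional curvature $\Km\ge0$ and $\Ric>0$ away from a compact set. They showed that the split limits are either all round quotient spheres or all noncompact. In \cite{ZZ2,ZZ3} they obtained the corresponding alternative in all dimensions, with $\Rm\ge0$ in place of $\Km\ge0$. These proofs depend on the theory of ancient $\kappa$-solutions. Chan, Ma and Zhang \cite{CMZ1} independently obtained related results when $\Km\ge0$ on all of $M$. The $4d$ noncollapsed solitons with $\Km\ge0$ have now been classified by Deng \cite{De}, and those with $\Rm>0$ also by Fang \cite{Fa}.

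Without a curvature sign, the closest results concern round cross-sections. For a noncollapsed soliton with bounded curvature, one tangent flow at infinity equal to $(\mathbb S^{n-1}/\Gamma)\times\RR$ forces all distant points to lie on necks \cite{BCDMZ,CMZ1}. Convergence to $\mathbb S^{n-1}\times\RR$ along a whole integral curve of $\nabla f$ has the same effect \cite[Lemma 2.2]{CL}. See \cite{BL,FL} for the uniqueness of cylindrical tangent flows of more general Ricci flows.

We allow an arbitrary closed cross-section. A closed connected manifold $(N,h)$ is a \emph{normalized shrinker} if $\Ric_h+\nabla^2\psi=\frac12h$ for some function $\psi$.

\begin{defi}\label{cyl}
Let $(N,h)$ be a normalized shrinker. The soliton $(M,g,f)$ is asymptotically $(N,h)$-cylindrical if the following hold.

(i) $f/\rho\to1$ at infinity, the level sets $\Sigma_s=\{f=s\}$ are regular for large $s$, and $(\Sigma_s,s^{-1}g|_{\Sigma_s})\to(N,h)$ in the smooth Cheeger--Gromov sense as $s\to\infty$.

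(ii) For any $q_i\to\infty$, with $b_i=f(q_i)$, a subsequence of $(M,b_i^{-1}g(b_it);q_i)$, $t\in(-\infty,1)$, converges to $(N\times\RR,h(t)+dz^2)$, where $h(t)$ is the self-similar Ricci flow with $h(0)=h$.
\end{defi}

A closed shrinker has positive scalar curvature. Hence such a soliton satisfies $R\ge C^{-1}\rho^{-1}$ and $|\Rm|\le C\rho^{-1}$ near infinity. Its geometry is uniformly bounded at the scale $R^{-1/2}$, so it is $\kappa$-noncollapsed on all scales. In our main theorem these properties are conclusions.

\begin{theo}\label{main}
Let $(M^n,g,f)$ be a complete steady gradient Ricci soliton as in \eqref{soliton}. Suppose that it has a compact split limit $(N,h)$ along some sequence $p_i$, and that one of the following holds:
\begin{itemize}
\item[(a)] the curves $\{\phi_t(p_i):t\ge0\}$ all meet a fixed compact set;
\item[(b)] the set of local minimum points of $f$ is bounded;
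\item[(c)] $\Ric(\nabla f,\nabla f)\ge0$ away from a compact set.
\end{itemize}
Then, after scaling $h$, $(N,h)$ is a normalized shrinker and $(M,g,f)$ is asymptotically $(N,h)$-cylindrical.
\end{theo}

Condition (a) is automatic for a blow-down of the Ricci flow about a fixed point, that is, for a limit of $(M,R(o,t_i)g(t_i);o)$ with $t_i\to-\infty$. For these limits the theorem needs no hypothesis on the soliton. Condition (b) holds if $\limsup_{x\to\infty}R(x)<1$. Both (a) and (b) follow from the conclusion, so with either of them the theorem is a characterization of asymptotically cylindrical solitons. We do not know whether all three conditions can be omitted for an arbitrary sequence $p_i$. The one configuration that remains is described at the end of the paper.

Condition (c) is weaker than the curvature hypotheses of \cite{ZZ1,ZZ2,ZZ3}, and gives the following form of their alternative.

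\begin{cor}\label{alternative}
Suppose that $(M^n,g,f)$ satisfies (b) or (c). Then either no split limit is compact, or every sequence $q_i\to\infty$ has a subsequence with a split limit and all these limits are homothetic to one closed shrinking soliton. If $n=4$, this soliton is a round quotient $\mathbb S^3/\Gamma$.
\end{cor}

Both cases occur in dimension $4$, as noted in \cite{ZZ1}, and Appleton's solitons \cite{App} have $\Gamma\ne1$. In higher dimensions $N$ need not be round, even if $\Km>0$: Chi \cite{Chi} constructed positively curved steady solitons on $\RR^{4k+4}$, $k\ge1$, whose level sets are asymptotic to Jensen's Einstein sphere.

Zhao and Zhu asked in \cite{ZZ1} whether one sequence suffices in Brendle's theorem. Theorem \ref{main} and \cite{CL} give the following answer, which contains \cite[Corollary 0.3]{ZZ1}.

\begin{cor}\label{bryant}
Suppose that $(M^n,g,f)$, $n\ge4$, has a compact split limit $(N,h)$. Then it is the Bryant soliton in each of the following cases:
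\begin{itemize}
\item[(1)] one of (a)--(c) holds and $(N,h)$ is a round sphere;
\item[(2)] $n=4$, one of (a)--(c) holds and $N$ is simply connected;
\item[(3)] $n=4$, and either $\Ric>0$ on $M$ or $\Km\ge0$ on $M$.
\end{itemize}
\end{cor}

The difficulty in Theorem \ref{main} is that nothing is known about the curvature or the volume between the necks around $p_i$ and $p_{i+1}$. We use the fact that on a steady soliton every curve of controlled $\cL$-length follows the level sets of $f$ (Lemma \ref{confine}). So Perelman's reduced distance is bounded on the necks, whatever lies between them, and the monotonicity of the reduced volume makes $N$ a shrinker. We then move inward from a distant neck by pseudolocality. A \L ojasiewicz inequality prevents the level sets from drifting away from $N$.

Several ingredients come from earlier work. The level sets were treated as an approximate Ricci flow in \cite{Br1,DZ,MMS}, and $\cL$-geometry was applied to steady solitons in \cite{BCMZ,ZZ3}. Pseudolocality without bounded curvature was approached through the reduced volume by Cheng and Zhang \cite{CZ}, and has been proved for all complete flows by Huang and Peng \cite{HP}; we include a short proof of the case we need. The \L ojasiewicz argument adapts the one used for closed tangent flows in \cite{SW,Ach,CMZ2}.

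In Section 1 we show that the necks bound compact domains which exhaust $M$. Section 2 contains the curvature estimate on the inner side of a neck, see Proposition \ref{forward}. In Section 3 we identify the limit as a shrinker and estimate the drift of an approximate Ricci flow near it. Theorem \ref{main} and its corollaries are proved in Section 4.

\section{Necks and caps}

Put $\Delta_f=\Delta+\langle\nabla f,\nabla\cdot\rangle$. We use the standard formulas
\begin{equation}\label{identities}
\begin{gathered}
\Delta f=R,\qquad \Delta_ff=1,\qquad \nabla R=-2\Ric(\nabla f),\\
\Delta_fR=-2|\Ric|^2,\qquad \Delta_f|\Rm|\ge-c_n|\Rm|^2,
\end{gathered}
\end{equation}
the last of which holds where $\Rm\neq0$.

A \emph{cap of height $s$} is a compact connected smooth domain $\Omega\subset M$ with connected boundary, such that $f=s$ and $\nabla f\ne0$ on $\partial\Omega$. Since $\Delta f>0$, we have $f<s$ in the interior, and $\nabla f$ points outward along $\partial\Omega$. Thus $\Omega$ is a component of $\{f\le s\}$, and $\phi_t(\Omega)\subset\Omega$ for $t\ge0$.

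\begin{defi}
A neck sequence $(\Omega_i,s_i,r_i)$ with limit $(N,h)$ consists of caps $\Omega_i$ of height $s_i$ and scales $r_i\to\infty$ such that, for some $p_i\in\partial\Omega_i$,
\[
(M,r_i^{-2}g;p_i)\to(N\times\RR,h+dz^2),\qquad z_i:=\frac{f-s_i}{r_i}\to z
\]
smoothly, where $N$ is closed and connected.
\end{defi}

For a neck sequence and $D>0$, let $U_i(D)$ be the component of $\{|z_i|\le D\}$ containing $\partial\Omega_i$. For large $i$ it is a collar, which converges to $N\times[-D,D]$, and $\Omega_i^D=\Omega_i\cup U_i(D)$ is a cap of height $s_i+Dr_i$. The maximum principle for $f$ on $\Omega_i^D\setminus U_i(D)$ gives
\begin{equation}\label{collar}
\Omega_i^D\cap\{f\ge s_i-Dr_i\}=U_i(D).
\end{equation}

The next lemma is close to an argument in \cite[Section 4]{CMZ1}.

\begin{lem}\label{neck}
Suppose that \eqref{split} holds with $N$ compact. Put $s_i=f(p_i)$ and $r_i=R(p_i)^{-1/2}$. After passing to a subsequence, there are caps $\Omega_i$ with $p_i\in\partial\Omega_i$ such that $(\Omega_i,s_i,r_i)$ is a neck sequence with limit $(N,h)$.
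\end{lem}

\begin{proof}
We may assume that $r_i^{-1}\to a\in[0,1]$. In the metric $r_i^{-2}g$ we have $|\nabla z_i|^2=1-R_g$ and $\nabla^2z_i=r_i^{-1}\Ric$. So a subsequence of $z_i$ converges smoothly to a function $z_\infty$ with $\nabla^2z_\infty=a\Ric$. On each slice $N\times\{c\}$ this gives $\Delta_hz_\infty=aR_h$. Since $R_h\ge0$ and $R_h=1$ somewhere, integration yields $a=0$. Hence $r_i\to\infty$, $z_\infty$ is constant on the slices, and $|\nabla z_\infty|=1$. We may therefore take $z=z_\infty$.

For large $i$, the component $S_i$ of $\{f=s_i\}$ through $p_i$ is then a closed two-sided hypersurface diffeomorphic to $N$. By Munteanu--Wang \cite[Corollary 1.1]{MW}, a complete steady gradient soliton which is not Ricci-flat has only one end. If $S_i$ did not separate $M$, the infinite cyclic cover obtained by cutting along $S_i$ would be such a soliton with at least two ends. So $S_i$ separates $M$. By the same theorem one side has compact closure, which we call $\Omega_i$.
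\end{proof}

Conditions (a)--(c) enter only through the following lemma.

\begin{lem}\label{exhaust}
In Lemma \ref{neck}, suppose that one of (a)--(c) holds. Then every compact subset of $M$ lies in $\Omega_i$ for large $i$.
\end{lem}

\begin{proof}
We have $\epsilon_i:=\max_{\partial\Omega_i}R\to0$, while $R>0$ on $M$. So a fixed closed ball misses $\partial\Omega_i$ for large $i$, and it lies in $\Omega_i$ as soon as it meets $\Omega_i$. It suffices to find a compact set which meets $\Omega_i$ for all large $i$.

In case (a), use $\phi_t(\Omega_i)\subset\Omega_i$ for $t\ge0$. In case (b), note that $f|_{\Omega_i}$ has an interior minimum.

In case (c), let $\Ric(\nabla f,\nabla f)\ge0$ outside a nonempty compact set $K$, and take $i$ so large that $\epsilon_i<\min_KR$. For $x\in\partial\Omega_i$,
\[
\frac d{dt}R(\phi_{-t}(x))=-2\Ric(\nabla f,\nabla f)\le0
\]
as long as $\phi_{-t}(x)\notin K$. Thus this curve never meets $K$ for $t\ge0$, and $f\ge s_i+(1-\epsilon_i)t$ along it. The set $\bigcup_{t\ge0}\phi_{-t}(\Omega_i)$ is the union of $\Omega_i$ and these curves. It is open. It is also closed, because it meets each set $\{f\le c\}$ in a compact set. So it equals $M$, and $K\subset\Omega_i$.
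\end{proof}

\section{Geometry on the inner side of a neck}

\subsection{The reduced distance}

For a curve $\gamma:[0,\tau]\to M$, set
\[
\cL(\gamma)=\int_0^\tau\sqrt\sigma\,\big(R+|\gamma'-\nabla f|^2\big)\,d\sigma .
\]
This is Perelman's $\cL$-length of $\sigma\mapsto\phi_\sigma(\gamma(\sigma))$ for the metrics $g(-\sigma)$. Taking the infimum over curves from $x$ to $y$, we define
\[
\ell_x(y,\tau)=\frac{\inf\cL(\gamma)}{2\sqrt\tau},\qquad
u_x=(4\pi\tau)^{-\frac n2}e^{-\ell_x},\qquad
V_x(\tau)=\int_Mu_x(\cdot,\tau)\,dv_g .
\]
Thus $\ell_x\ge0$ and $V_x$ are the reduced distance and the reduced volume based at $(x,0)$, written in the fixed metric $g$.

\begin{lem}\label{confine}
If $\gamma(0)=x$ and $\cL(\gamma)\le2\lambda\sqrt\tau$, then for all $\sigma\in[0,\tau]$,
\[
|f(\gamma(\sigma))-f(x)-\sigma|\le2\sqrt{\lambda\tau},\qquad
d(x,\gamma(\sigma))\le\sigma+2\sqrt{\lambda\tau}.
\]
\end{lem}

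\begin{proof}
Put $Y=\gamma'-\nabla f$. By \eqref{soliton} and the Cauchy--Schwarz inequality,
\[
|(f\circ\gamma)'-1|=|\langle\nabla f,Y\rangle-R|\le(|Y|^2+R)^{\frac12},\qquad|\gamma'|\le1+|Y|.
\]
Moreover, $\int_0^\tau(|Y|^2+R)^{1/2}d\sigma\le(2\sqrt\tau\,\cL(\gamma))^{1/2}\le2\sqrt{\lambda\tau}$.
\end{proof}

By the lemma, $\ell_x(\cdot,\tau)$ is proper, $\cL$-minimizers exist, and minimizers with endpoints in a compact subset of space-time remain in a compact subset. These are the only purposes for which a curvature bound is needed in the proofs of the following facts (\cite[Section 7]{P}; see also \cite{KL} and \cite[Chapters 6 and 7]{MT}). The rest of those proofs takes place near a minimizer. So the facts hold on $M$.

\begin{itemize}
\item[(L1)] $\ell=\ell_x$ is locally Lipschitz, and $\min_M\ell(\cdot,\tau)\le\frac n2$.
\item[(L2)] Almost everywhere, and in the viscosity sense as for any value function,
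\[
2\big(\partial_\tau\ell+\langle\nabla f,\nabla\ell\rangle\big)+|\nabla\ell|^2-R+\frac\ell\tau=0.
\]
\item[(L3)] In the sense of distributions, on $M\times(0,\infty)$ and on each time slice respectively,
\[
\partial_\tau u_x+\operatorname{div}(u_x\nabla f)-\Delta u_x\le0,\qquad
\tau(2\Delta\ell-|\nabla\ell|^2+R)+\ell-n\le0.
\]
\item[(L4)] Let $\mathcal D(\tau)\subset T_xM$ be the set of initial vectors of $\cL$-geodesics which minimize on $[0,\tau]$. Let $J(v,\tau)\,dv$ be the pullback of $u_x\,dv_g$ by the $\cL$-exponential map. Then $V_x(\tau)=\int_{\mathcal D(\tau)}J\,dv$. On $\mathcal D(\tau)$ the density $J$ is nonincreasing in $\tau$ and at most $\pi^{-n/2}e^{-|v|^2}$. In particular $V_x$ is nonincreasing and $V_x\le1$.
\end{itemize}

\subsection{A curvature estimate}

We first record a regularity statement of a familiar type (compare \cite{Ni,CZ}).

\begin{lem}\label{gap}
Let $\theta>0$, $A_i\to\infty$, $y_i\in M$ and $Q_i=|\Rm|(y_i)>0$. Suppose that $|\Rm|\le4Q_i$ on $B(\phi_t(y_i),A_iQ_i^{-1/2})$ for all $t\in[-\theta/Q_i,0]$. Then $V_{y_i}(\theta/Q_i)$ does not tend to $1$.
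\end{lem}

\begin{proof}
Suppose that it does, and consider the flows $(M,Q_ig(t/Q_i);y_i)$, $t\in[-\theta,0]$. Their curvature is at most $4$ on balls whose radii tend to infinity. Perelman's argument in \cite[7.3]{P}, which uses only (L4) and this local bound, bounds the volume of the unit ball at time $0$ from below. So a subsequence converges to a complete flow on $(-\theta,0]$ with bounded curvature and $|\Rm|(y_\infty,0)=1$.

Fix $\tau<\theta$. For each initial vector $v$, the $\cL$-geodesics and the densities $J_i(v,\tau)$ converge to those of the limit flow. If $v\in\mathcal D_i(\tau)$ for infinitely many $i$, then the limit geodesic is minimizing. By the Gaussian bound in (L4) and Fatou's lemma, the reduced volume of the limit satisfies
\[
V_\infty(\tau)\ge\limsup_{i\to\infty}V_{y_i}(\tau/Q_i)=1.
\]
A complete flow with bounded curvature and reduced volume $1$ is flat \cite[Chapter 7]{MT}. This is a contradiction.
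\end{proof}

\begin{lem}\label{euclid}
Let $(\Omega_i,s_i,r_i)$ be a neck sequence. Suppose that $x_i\in\Omega_i$ and that $\tau_i=s_i-f(x_i)$ satisfies $0<\tau_i=o(r_i^2)$. Then $V_{x_i}(\tau_i)\to1$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence. Let $y_i$ be a minimum point of $\ell_i=\ell_{x_i}(\cdot,\tau_i)$. By (L1) and Lemma \ref{confine}, a minimizer from $x_i$ to $y_i$ satisfies $f\le s_i+\sqrt{2n\tau_i}<s_i+r_i$, so it stays in $\Omega_i^1$. Likewise $f(y_i)\ge s_i-r_i$. Then $y_i\in U_i(1)$ by \eqref{collar}. Hence $(M,\tau_i^{-1}g;y_i)$ converges smoothly to $\RR^n$.

We work in the metric $\tau_i^{-1}g$ and put $w_i=(4\pi)^{-n/4}e^{-\ell_i/2}$. Then
\[
\int w_i^2=V_{x_i}(\tau_i)\le1,\qquad w_i\le(4\pi)^{-\frac n4},\qquad w_i(y_i)\ge(4\pi e)^{-\frac n4}.
\]
By (L3) and $R\ge0$, we have weakly
\begin{equation}\label{sub}
-4\Delta w_i-w_i\log\big((4\pi)^{\frac n2}w_i^2\big)-nw_i\le0 .
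\end{equation}
In particular $-4\Delta w_i\le nw_i$. The mean value inequality gives $\int_{B(y_i,1)}w_i^2\ge c>0$, and the Caccioppoli inequality bounds $w_i$ in $H^1_{\rm loc}$. So a subsequence converges weakly in $H^1_{\rm loc}$, and almost everywhere, to a function $0\le w\le(4\pi)^{-n/4}$ on $\RR^n$. It satisfies \eqref{sub}, and
\[
0<V:=\int_{\RR^n}w^2\le\liminf_{i\to\infty}V_{x_i}(\tau_i)\le1.
\]
Test \eqref{sub} for $w$ with $\eta^2w$, and let the cutoff $\eta$ increase to $1$ with $\sup|\nabla\eta|\to0$. The logarithmic term is nonnegative, so we get $w\in H^1(\RR^n)$ and
\[
\int_{\RR^n}\Big(4|\nabla w|^2-w^2\log\big((4\pi)^{\frac n2}w^2\big)-nw^2\Big)\le0.
\]
By the sharp Euclidean logarithmic Sobolev inequality \cite{Gr}, applied to $w/\sqrt V$, the left side is at least $-V\log V$. Therefore $V=1$.
\end{proof}

The convergence of a neck sequence controls a region of length comparable to $r_i$. We now extend this control to length comparable to $r_i^2$. For flows with bounded curvature, compare \cite[10.3]{P} and \cite{Lu}.

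\begin{prop}\label{forward}
Let $(\Omega_i,s_i,r_i)$ be a neck sequence. There are $\delta\in(0,\frac14)$ and constants $C_j$ such that, for large $i$,
\begin{equation}\label{deriv}
|\nabla^j\Rm|\le C_jr_i^{-2-j}\quad\text{on }\Omega_i\cap\{f\ge s_i-2\delta r_i^2\},\qquad j\ge0.
\end{equation}
\end{prop}

\begin{proof}
On $\Omega_i$ put $a=s_i-f$, so that $\Delta_fa=-1$ and $|\nabla a|\le1$. Let $\epsilon=1/(8c_n)$, with $c_n$ as in \eqref{identities}.

\medskip
\noindent\textbf{Claim 1.} There is $\delta_1\in(0,1)$ such that, for large $i$, we have $a|\Rm|\le\epsilon$ on $\Omega_i\cap\{a\le\delta_1r_i^2\}$.

\smallskip
Otherwise, along a subsequence, there are $x_i\in\Omega_i$ with $T_i=a(x_i)=o(r_i^2)$ and $T_i|\Rm|(x_i)>\epsilon$. Let $y_i$ be a maximum point of
\[
|\Rm|\cdot\min\Big\{a,\frac{(2T_i-a)^2}{T_i}\Big\}\quad\text{on }\Omega_i\cap\{a\le2T_i\},
\]
and put $\tau_i=a(y_i)$, $Q_i=|\Rm|(y_i)$. Then $Q_i\tau_i>\epsilon$, $Q_i(2T_i-\tau_i)^2>\epsilon T_i$, and
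\begin{equation}\label{slab}
|\Rm|\le4Q_i\quad\text{on }\Omega_i\cap\Big\{\frac{\tau_i}2\le a\le T_i+\frac{\tau_i}2\Big\}.
\end{equation}
By \eqref{collar}, $a|\Rm|\le C/r_i$ on $\Omega_i\cap\{a\le r_i\}$. So $T_i,\tau_i\ge r_i$ for large $i$. Consequently
\[
d_i=\min\Big\{\frac{\tau_i}4,\;T_i-\frac{\tau_i}2\Big\}\quad\text{satisfies}\quad Q_id_i^2\to\infty.
\]
For $-\epsilon/(4Q_i)\le t\le0$ we have $\frac34\tau_i\le a(\phi_t(y_i))\le\tau_i$, so $B(\phi_t(y_i),d_i)$ lies in the region \eqref{slab}. On the other hand, $V_{y_i}(\epsilon/(4Q_i))\ge V_{y_i}(\tau_i)\to1$ by Lemma \ref{euclid}. This contradicts Lemma \ref{gap}.

\medskip
Decrease $\delta_1$ so that $K_i:=\epsilon/(\delta_1r_i^2)>\max_{\partial\Omega_i}|\Rm|$ for large $i$.

\medskip
\noindent\textbf{Claim 2.} $|\Rm|\le2K_i$ on $\Omega_i\cap\{a\le\delta_1r_i^2\}$.

\smallskip
On this region the function $W=K_i(1+a/(\delta_1r_i^2))$ satisfies
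\[
W\le2K_i\le\frac{2\epsilon}a,\qquad\Delta_fW=-\frac{K_i^2}\epsilon\le-c_nW^2 .
\]
Also $|\Rm|<W$ where $a=0$ or $a=\delta_1r_i^2$. If $|\Rm|>W$ somewhere, then $(|\Rm|-W)/\sqrt a$ has a positive interior maximum $\lambda$. Since $\Delta_f\sqrt a\le-1/(2\sqrt a)$, Claim 1 gives at that point
\[
0\ge\Delta_f\big(|\Rm|-W-\lambda\sqrt a\big)
\ge-c_n(|\Rm|+W)\lambda\sqrt a+\frac\lambda{2\sqrt a}
\ge\frac\lambda{\sqrt a}\Big(\frac12-3c_n\epsilon\Big)>0.
\]
This contradiction proves Claim 2.

\medskip
Let $p\in\partial\Omega_i$ and $0\le t\le\frac12\delta_1r_i^2$. Then $\phi_t$ maps $B(p,r_i)$ into $\Omega_i^1\cap\{f\ge s_i-\delta_1r_i^2\}$. So $g(t)$ has curvature at most $Cr_i^{-2}$ on $B(p,r_i)$. At $t=0$ all derivatives of the curvature are bounded there at the scale $r_i$. Shi's local estimates with initial derivative bounds \cite[Theorem 3.29]{MT} give $|\nabla^j\Rm|\le C_jr_i^{-2-j}$ at $\phi_t(p)$. By Claim 2, $|\nabla f|^2\ge\frac12$ on $\Omega_i\cap\{a\le\frac14\delta_1r_i^2\}$, so every point of this set has the form $\phi_t(p)$. We take $\delta=\delta_1/8$.
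\end{proof}

\subsection{The flow of level sets}

\begin{lem}\label{flow}
In the setting of Proposition \ref{forward}, let $(N,h)$ be the limit of the neck sequence.

(1) The flows $g_i(t)=r_i^{-2}g(r_i^2t)$, $t\in[0,\delta]$, converge smoothly to $h(t)+dz^2$, where $h(t)$ is the Ricci flow with $h(0)=h$.

(2) Fix $D>0$ and let $i$ be large. If $t\in[0,\delta]$, $y\in\Omega_i$ and $|f(y)-s_i+r_i^2t|\le Dr_i$, then $y\in\phi_{r_i^2t}(U_i(D+1))$.
\end{lem}

\begin{proof}
(1) By \eqref{deriv}, the curvature of $g_i(t)$ and its derivatives are uniformly bounded on $U_i(D)\times[0,\delta]$. So a subsequence converges to a Ricci flow on $N\times\RR$ starting from $h+dz^2$. The functions
\[
z_i(\cdot,t)=r_i^{-1}\big(f\circ\phi_{r_i^2t}-s_i+r_i^2t\big)
\]
satisfy $\partial_tz_i=r_iR\circ\phi_{r_i^2t}=O(r_i^{-1})$, so they converge to $z$ for every $t$. As in Lemma \ref{neck}, $z$ has unit gradient and zero Hessian in every time slice of the limit. Hence the limit is $h(t)+dz^2$. It is determined by $h$, so the whole sequence converges.

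(2) Along $\phi_{-\sigma}(y)$, $0\le\sigma\le r_i^2t$, the function $f$ increases at the rate $1-R\le1$. So this curve stays in $\Omega_i^D\cap\{f\ge s_i-2\delta r_i^2\}$, where $R=O(r_i^{-2})$. Thus $f$ increases by $r_i^2t-O(1)$, and the endpoint lies in $U_i(D+1)$ by \eqref{collar}.
\end{proof}

Where $\nabla f\ne0$, we identify the level sets by the flow of $\nabla f/|\nabla f|^2$. We write $\bar g_s$ for the metric induced on the level $s$.

\begin{lem}\label{level}
Let $r\ge1$. Suppose that $R\le\frac12$ and $|\nabla^j\Rm|\le C_jr^{-2-j}$ for all $j\ge0$ on a component of $\{f=s\}$. Then on this component
\[
\partial_s\bar g_s=2\Ric(\bar g_s)+E_s,\qquad
|\bar\nabla^jE_s|\le C_j'r^{-3-j},\qquad
|\bar\nabla^j\Rm(\bar g_s)|\le C_j'r^{-2-j},
\]
where the constants $C_j'$ depend only on $n$ and the constants $C_j$.
\end{lem}

\begin{proof}
On tangent vectors, $\partial_s\bar g_s=2\Ric/(1-R)$, and the second fundamental form is $A=\Ric/|\nabla f|=O(r^{-2})$. Let $\nu=\nabla f/|\nabla f|$. By the Gauss equation, $\Rm(\bar g_s)=\Rm+A*A$, and $\Ric-\Ric(\bar g_s)$ is the sum of $\Rm(\cdot,\nu,\nu,\cdot)$ and terms $A*A$. Commuting derivatives in $\Ric=\nabla^2f$ expresses $\Rm(\cdot,\cdot,\cdot,\nabla f)$ linearly in $\nabla\Ric$. Hence $\Rm(\cdot,\nu,\nu,\cdot)=O(r^{-3})$. This proves the case $j=0$. The other cases follow by differentiating these formulas, using that the tangential derivative of $\nu$ is $A$.
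\end{proof}

\section{Shrinking solitons as split limits}

\subsection{The soliton equation}

We adapt Perelman's construction of the asymptotic soliton \cite[11.2]{P}. Lemma \ref{confine} and Proposition \ref{forward} take the place of the Harnack inequality.

\begin{prop}\label{shrinker}
Let $(\Omega_i,s_i,r_i)$ be a neck sequence with limit $(N,h)$. Suppose that all the caps contain a point $o$, and that $f(o)=0$.

(1) If $R_h\not\equiv0$, then $C^{-1}r_i^2\le s_i\le Cr_i^2$ for large $i$.

(2) If $r_i^2=s_i$, then $(N,h)$ is a normalized shrinker.
\end{prop}

\begin{proof}
(1) Since $R(o)>0$, the point $o$ is not in the region \eqref{deriv} for large $i$. So $s_i>2\delta r_i^2$. By the strong maximum principle, $R_{h(\delta)}>0$. Lemma \ref{flow} then gives $R\ge cr_i^{-2}$ on $\Omega_i\cap\{f=s_i-\delta r_i^2\}$. By \eqref{identities},
\[
\Delta_f\Big(\frac1R-\frac2nf\Big)=\frac{2|\Ric|^2}{R^2}+\frac{2|\nabla R|^2}{R^3}-\frac2n\ge0.
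\]
The maximum principle on $\Omega_i\cap\{f\le s_i-\delta r_i^2\}$ yields
\[
0<R(o)^{-1}\le c^{-1}r_i^2-\tfrac2n(s_i-\delta r_i^2),
\]
which is the upper bound.

(2) By (L3),
\[
\zeta=-\big(\partial_\tau u_o+\operatorname{div}(u_o\nabla f)-\Delta u_o\big)
\]
is a nonnegative measure on $M\times(0,\infty)$. We first show that it is finite. Since $d(o,\partial\Omega_i)\ge s_i\to\infty$, the caps exhaust $M$. Let $0\le\eta\le1$ be smooth, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Put $\eta_i=\eta(f/s_i)$ on $\Omega_i$ and $\eta_i=0$ elsewhere. Then $|\Delta_f\eta_i|\le C/s_i$. For $0\le\chi\in C_c^\infty(0,\infty)$,
\[
\int\eta_i\chi\,d\zeta=\iint u_o\,(\eta_i\chi'+\chi\Delta_f\eta_i)\,dv_g\,d\tau\longrightarrow\int V_o\chi'\,d\tau .
\]
If $\chi$ increases from $0$ to $1$ and then decreases to $0$, the limit is at most $1$. So $\zeta$ has total mass at most $1$, and
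\begin{equation}\label{tail}
\zeta\big(M\times[A,\infty)\big)\to0\quad\text{as }A\to\infty.
\end{equation}

For $\tau\in[1-\delta,1]$, define
\[
\ell_i(y,\tau)=\ell_o\big(\phi_{s_i(1-\tau)}(y),s_i\tau\big),\qquad u_i=(4\pi\tau)^{-\frac n2}e^{-\ell_i}.
\]
Then $\ell_i$ is a reduced distance of the backward flow $g_i(1-\tau)$. With respect to this flow, (L2) and (L3) become
\begin{equation}\label{rescaled}
2\partial_\tau\ell_i+|\nabla\ell_i|^2-R+\frac{\ell_i}\tau=0,\qquad
(\partial_\tau-\Delta+R)u_i=-\zeta_i .
\end{equation}
The mass of $\zeta$ is invariant under parabolic scaling, so the mass of $\zeta_i$ on $M\times(1-\delta,1)$ tends to $0$ by \eqref{tail}.

Next we bound $\ell_i$. Take a minimizer from $o$ to a minimum point $y$ of $\ell_o(\cdot,(1-\delta)s_i)$. By (L1) and Lemma \ref{confine}, we have $f\le(1-\delta)s_i+\sqrt{2ns_i}<s_i$ along it. So $y\in\Omega_i$, and also $|f(y)-(1-\delta)s_i|\le\sqrt{2ns_i}$. Lemma \ref{flow}(2) gives a point $y_i\in U_i(\sqrt{2n}+1)$ with $\ell_i(y_i,1-\delta)\le\frac n2$. Extending the minimizer by a curve in the neck, we see that $\ell_i$ is uniformly bounded on compact subsets of $N\times\RR\times(1-\delta,1)$.

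Consider a minimizer for $g_i$ which ends at a point $(y,\tau)$ of such a compact set, and let $X$ be its velocity. Since $R\ge0$, the integral $\int_{1-\delta}^\tau|X|^2$ is bounded. So on $[1-\delta,\tau]$ the curve stays in a fixed compact part of $N\times\RR$, and $|X|$ is bounded at some time. The $\cL$-geodesic equation gives $\big|\frac d{d\tau}|X|^2\big|\le C(1+|X|^2)$ there. Hence $|\nabla\ell_i|=|X(\tau)|$ is bounded almost everywhere on the compact set, and so is $\partial_\tau\ell_i$ by \eqref{rescaled}.

A subsequence of $\ell_i$ therefore converges locally uniformly to a function $\ell_\infty$. The function $u_\infty=(4\pi\tau)^{-n/2}e^{-\ell_\infty}$ solves $(\partial_\tau-\Delta+R)u_\infty=0$ in the sense of distributions, so $\ell_\infty$ is smooth. Viscosity solutions are stable under uniform limits, so $\ell_\infty$ also satisfies the first equation in \eqref{rescaled}. The two equations together give
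\[
v:=\big[\tau(2\Delta\ell_\infty-|\nabla\ell_\infty|^2+R)+\ell_\infty-n\big]u_\infty=0.
\]
Perelman's pointwise identity \cite[Proposition 9.1]{P},
\[
(\partial_\tau-\Delta+R)v=-2\tau\Big|\Ric+\nabla^2\ell_\infty-\frac{g_\infty}{2\tau}\Big|^2u_\infty,
\qquad g_\infty=h(1-\tau)+dz^2,
\]
now shows that the limit is a shrinking soliton. We restrict to the totally geodesic slice $N\times\{0\}$ and obtain functions $\psi_t$ with
\[
\Ric_{h(t)}+\nabla^2\psi_t=\frac{h(t)}{2(1-t)},\qquad0<t<\delta.
\]
Normalize $\psi_t$ to have mean zero. The trace of this equation shows that $\psi_t$ converges smoothly as $t\to0$. Hence $h$ is a normalized shrinker.
\end{proof}

\subsection{Approximate Ricci flows near a shrinker}

For a metric $k$ on a closed manifold $N^{n-1}$, Perelman's entropy at scale $1$ is
\[
\mu(k)=\inf_\psi\int_N\big(R_k+|\nabla\psi|^2+\psi-(n-1)\big)(4\pi)^{-\frac{n-1}2}e^{-\psi}dv_k,
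\]
where $(4\pi)^{-(n-1)/2}e^{-\psi}dv_k$ is required to have mass $1$. We use the following result of Sun and Wang \cite[Section 2 and Lemma 3.1]{SW}; see also \cite{Ach,CMZ2}.

\begin{theo}\label{loj}
Let $(N,h)$ be a normalized shrinker. There are an integer $m\ge3$, an open ball $\cU$ about $h$ in $C^m$, and constants $\alpha\in[\frac12,1)$ and $C$ with the following properties. For $k\in\cU$, the minimizer $\psi_k$ of $\mu(k)$ is unique and depends analytically on $k$. The tensor
\[
G(k)=\Ric_k+\nabla^2\psi_k-\tfrac12k
\]
vanishes at $k=h$, and
\begin{equation}\label{lojineq}
|\mu(k)-\mu(h)|^\alpha\le C\|G(k)\|.
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm for the measure $(4\pi)^{-(n-1)/2}e^{-\psi_k}dv_k$.
\end{theo}

For this inner product, the gradient of $\mu$ is $-G$ \cite{P}. We take $\cU$ so small that $\psi_k$ is uniformly bounded in $C^2$, and that the $C^m$ norms defined by the metrics $k\in\cU$ are uniformly equivalent. The next lemma is the length estimate of \cite{SW} with an error term added.

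\begin{lem}\label{length}
Let $k(\xi)\in\cU$, $\xi_1\le\xi\le\xi_2\le0$, be a smooth family of metrics such that
\[
\partial_\xi k=-2G(k)+E,\qquad|\nabla^j\Rm(k)|\le C_j,\qquad|\nabla^jE|\le C_je^{\xi/2}\quad(j\ge0),
\]
with norms and derivatives taken in $k(\xi)$. Then $\|\partial_\xi k\|_{C^m}\le C$ and
\[
\|k(\xi_2)-k(\xi_1)\|_{C^m}\le C\sum_{a=1}^2\Big(|\mu(k(\xi_a))-\mu(h)|+e^{\xi_a}\Big)^\theta .
\]
The constants $C$ and $\theta>0$ depend only on $h$, $\cU$ and the $C_j$.
\end{lem}

\begin{proof}
The minimizer satisfies
\[
2\Delta\psi_k-|\nabla\psi_k|^2+R_k+\psi_k-(n-1)=\mu(k).
\]
By elliptic regularity all covariant derivatives of $\psi_k$, and hence of $\partial_\xi k$, are uniformly bounded. This proves the first assertion.

Put $P=\|G(k)\|+e^{\xi/2}$. Fix $\beta\in(0,1)$ so close to $1$ that $\theta:=1-\alpha(2-\beta)>0$. Interpolation between the $L^2$ norm and the bounds on higher derivatives gives
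\[
\|\partial_\xi k\|_{C^m}\le C\|\partial_\xi k\|^\beta\le CP^\beta.
\]
We also have
\[
\frac d{d\xi}\mu(k)=2\|G\|^2-\langle G,E\rangle\ge\|G\|^2-Ce^\xi.
\]
So for a large constant $B$, the function $F=\mu(k)-\mu(h)+Be^\xi$ satisfies $F'\ge\frac12P^2>0$. By \eqref{lojineq} and $e^{\alpha\xi}\le e^{\xi/2}$, it also satisfies $|F|^\alpha\le CP$. Therefore
\[
P^\beta\le CF'|F|^{\theta-1}
\]
except at the zero of $F$, if there is one. Integration gives
\[
\int_{\xi_1}^{\xi_2}\|\partial_\xi k\|_{C^m}\,d\xi\le C\big(|F(\xi_1)|^\theta+|F(\xi_2)|^\theta\big).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Adding a constant to $f$ does not affect the conclusion, so we fix $o\in M$ and assume $f(o)=0$. By Lemmas \ref{neck} and \ref{exhaust}, we obtain a neck sequence $(\Omega_i,s_i,r_i)$ whose caps contain $o$ and exhaust $M$. By Proposition \ref{shrinker}(1), after passing to a subsequence and scaling $h$, we may assume $r_i=\sqrt{s_i}$. Then $(N,h)$ is a normalized shrinker by Proposition \ref{shrinker}(2).

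Let $\cU$ be as in Section 3 and put $\Lambda=\max_N|\Rm_h|+1$. Choose $c_0\ge4$ so that $f\ge c_0$ and $f|\Rm|\le\Lambda$ imply $R\le\frac12$. Identify $\partial\Omega_i$ with $N$ in such a way that $s_i^{-1}\bar g_{s_i}\to h$ smoothly. Suppose that $c\in[c_0,s_i]$ satisfies
\begin{equation}\label{A1}
f|\Rm|<\Lambda\quad\text{on }\Omega_i\cap\{f\ge c\}.
\end{equation}
Then $f$ has no critical point in this region, and the flow of $\nabla f/|\nabla f|^2$ identifies it with $N\times[c,s_i]$. For $s\in[c,s_i]$, the set
\[
\Omega_i[s]=\Omega_i\cap\{f\le s\}
\]
is a deformation retract of $\Omega_i$. So it is a cap containing $o$.

Put $\xi=-\log s$. We pull back the metrics $s^{-1}\bar g_s$ on $N$ by the flow, in the time $\xi$, of the vector fields $-\nabla\psi_{s^{-1}\bar g_s}$, starting from the identity at $s=s_i$. Call the resulting metrics $k_i(s)$. This construction can be continued as long as $k_i(s)\in\cU$. With $E_s$ as in Lemma \ref{level}, pulled back in the same way, we have
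\begin{equation}\label{modified}
\partial_\xi k_i=-2G(k_i)-E_s .
\end{equation}
If $|\nabla^j\Rm|\le C_js^{-1-j/2}$ on the level $s$ for all $j$, then Lemma \ref{level} gives $|\nabla^jE_s|_{k_i}\le C_j'e^{\xi/2}$ and $|\nabla^j\Rm(k_i)|_{k_i}\le C_j'$. On such levels Lemma \ref{length} applies to \eqref{modified}.

We call $c\in[c_0,s_i]$ \emph{admissible} for $i$ if \eqref{A1} holds and $k_i(s)\in\cU$ for all $s\in[c,s_i]$. For large $i$, the height $s_i$ is admissible. Let $c_i$ be the infimum of the admissible numbers. We will show that $c_i$ is bounded. The next two claims apply along any subsequence.

\medskip
\noindent\textbf{Claim 1.} Suppose that $b_i$ is admissible, that $k_i(b_i)\to h$ in $C^m$, and that $(\Omega_i[b_i],b_i,\sqrt{b_i})$ is a neck sequence with limit $(N,h)$. Then there is $\delta'>0$ such that $c_i\le(1-\delta')b_i$ for large $i$.

\smallskip
Apply Proposition \ref{forward} and Lemma \ref{flow} to this neck sequence. For small $\delta'$ and large $i$, on $\Omega_i\cap\{(1-\delta')b_i\le f\le b_i\}$ we get
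\[
f|\Rm|\le\max_{N\times[0,\delta']}|\Rm_{h(t)}|+o(1)<\Lambda.
\]
We also get $|\nabla^j\Rm|\le C_jf^{-1-j/2}$ there, with $C_j$ independent of $\delta'$. By Lemma \ref{length}, $\|\partial_\xi k_i\|_{C^m}\le C$ on these levels as long as $k_i\in\cU$. After decreasing $\delta'$, the metrics $k_i(s)$, $(1-\delta')b_i\le s\le b_i$, therefore remain within half the radius of $\cU$ from $h$. So $(1-\delta')b_i$ is admissible.

\medskip
\noindent\textbf{Claim 2.} Suppose that $c_i<b_i\le s_i$ and $(b_i-c_i)/\sqrt{b_i}\to\infty$. Then a subsequence of $b_i$ satisfies the hypotheses of Claim 1.

\smallskip
Note that $b_i\to\infty$ and that $b_i$ is admissible. We first show that
\begin{equation}\label{shi}
|\nabla^j\Rm|(x)\le C_jf(x)^{-1-\frac j2}\quad\text{if }x\in\Omega_i\text{ and }f(x)-\sqrt{f(x)}>c_i,
\end{equation}
with $C_j$ independent of $i$. Let $\delta$ be the constant of Proposition \ref{forward} for $(\Omega_i,s_i,\sqrt{s_i})$. If $f(x)\ge(1-\delta)s_i$, then \eqref{shi} follows from \eqref{deriv}. Otherwise put $r=\sqrt{f(x)}$. For large $i$, the balls $B(\phi_t(x),r)$ with $-\frac12\delta r^2\le t\le0$ lie in $\Omega_i\cap\{f\ge r^2-r\}$. There $|\Rm|\le2\Lambda r^{-2}$, and \eqref{shi} follows from Shi's local estimates.

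Choose $q_i\in\partial\Omega_i[b_i]$. By \eqref{shi}, the manifolds $(M,b_i^{-1}g;q_i)$ have uniform bounds for all derivatives of the curvature on balls of any fixed radius $D$. (If such a ball leaves $\Omega_i$, then $s_i-b_i\le D\sqrt{b_i}$ and the part outside lies in $U_i(D)$.) Since $k_i(b_i)\in\cU$, the rescaled boundaries $\partial\Omega_i[b_i]$ are uniformly bi-Lipschitz to $(N,h)$. Flowing them along $\nabla f/|\nabla f|$ gives a lower volume bound for the unit ball about $q_i$. So a subsequence converges smoothly.

As in Lemma \ref{neck}, the functions $(f-b_i)/\sqrt{b_i}$ subconverge to a function with unit gradient and zero Hessian. The limit is therefore $(N'\times\RR,h'+dz^2)$. Here $(N',h')$ is the limit of the rescaled boundaries, and it is compact by the diameter bound. Thus we have a neck sequence whose caps contain $o$. By Proposition \ref{shrinker}(2), $h'$ is a normalized shrinker.

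Up to diffeomorphisms, $k_i(b_i)$ converges smoothly to $h'$. Theorem \ref{loj}, applied at $h'$, gives $\|G(k_i(b_i))\|\to0$. Since $k_i(b_i)\in\cU$, the inequality \eqref{lojineq} at $h$ then gives $\mu(k_i(b_i))\to\mu(h)$. We also have $k_i(s_i)\to h$ and $\mu(k_i(s_i))\to\mu(h)$. By \eqref{shi} and Lemma \ref{length} on the interval $[-\log s_i,-\log b_i]$,
\[
\|k_i(b_i)-k_i(s_i)\|_{C^m}\to0.
\]
Hence $k_i(b_i)\to h$ in $C^m$, and $(N',h')$ is isometric to $(N,h)$. Claim 2 is proved.

\medskip
Claim 1 with $b_i=s_i$ gives $c_i\le(1-\delta')s_i$. Suppose that $c_i\to\infty$ along a subsequence. Then $b_i=c_i+c_i^{3/4}$ satisfies the hypotheses of Claim 2. By Claim 1, along a further subsequence,
\[
c_i\le(1-\delta'')\big(c_i+c_i^{3/4}\big)
\]
for some $\delta''>0$, which is impossible. So there is a constant $c$ with $c_i<c$ for all large $i$.

For $c\le s\le s_i$, the cap $\Omega_i[s]$ is the component of $\{f\le s\}$ containing $o$, and so it does not depend on $i$. As the $\Omega_i$ exhaust $M$, it is the whole set $\{f\le s\}$. Hence $f\to\infty$ at infinity, the level sets $\Sigma_s$ with $s\ge c$ are regular and diffeomorphic to $N$, and
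\begin{equation}\label{linear}
f|\Rm|<\Lambda\quad\text{on }\{f\ge c\}.
\end{equation}
In particular $|\nabla f|\to1$ at infinity. Following the integral curves of $\nabla f$ down to $\Sigma_c$ gives $\rho\le(1+o(1))f$, and so $f/\rho\to1$.

Let $b_j\to\infty$ be arbitrary, and choose increasing indices $i_j$ with $s_{i_j}\ge b_j$. By Claim 2, a subsequence of $(\{f\le b_j\},b_j,\sqrt{b_j})$ is a neck sequence with limit $(N,h)$. This proves (i) of Definition \ref{cyl}.

Finally, let $q_j\to\infty$ and $b_j=f(q_j)$. By \eqref{linear} and $|\nabla f|\le1$, the flows $(M,b_j^{-1}g(b_jt);q_j)$ have uniformly bounded curvature at bounded distance from $q_j$, on compact subintervals of $(-\infty,1)$. The proof of Lemma \ref{flow}(1) shows that a subsequence converges to a product $h(t)+dz^2$ with $h(0)=h$. It also shows that $(N,h(t))$ is the limit of $(\Sigma_{(1-t)b_j},b_j^{-1}g)$. By (i), this limit is isometric to $(N,(1-t)h)$. By the uniqueness of the Ricci flow on closed manifolds, $h(t)$ is the self-similar solution. This proves (ii).
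\end{proof}

\begin{proof}[Proof of Corollary \ref{alternative}]
Conditions (b) and (c) do not involve the sequence $p_i$. So if one split limit is compact, Theorem \ref{main} applies. For any $q_i\to\infty$, the numbers $R(q_i)f(q_i)$ then subconverge to a value of $R_h$, which is positive. The assertion follows from Definition \ref{cyl}(ii). Closed $3d$ shrinking solitons have constant positive curvature by Ivey \cite{Iv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bryant}]
Condition (c) holds in case (3). So in all three cases, after scaling $h$, the soliton is asymptotically $(N,h)$-cylindrical. Chan and Lai \cite[Theorem 1.1]{CL} proved that a soliton as in \eqref{soliton}, with $n\ge4$, is the Bryant soliton if $(M,R(q_i)g;q_i)$ converges to the round cylinder $\mathbb S^{n-1}\times\RR$ for every $q_i\to\infty$. This settles case (1), and case (2) follows by \cite{Iv}.

If $\Ric>0$, then $f$ is proper and strictly convex. It has one critical point, a nondegenerate minimum, so its regular level sets are spheres. Thus case (2) applies.

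Suppose now that $n=4$ and $\Km\ge0$. Since $N$ is a round quotient, $|\nabla R|=o(f^{-3/2})$ and $\Delta R=o(f^{-2})$. By \eqref{identities}, $\Ric(\nabla f,\nabla f)=|\Ric|^2+\frac12\Delta R$. So for $\nu=\nabla f/|\nabla f|$ and any unit vector $e\perp\nu$,
\[
\Ric(\nu,\nu)=\frac{3+o(1)}{4f^2},\qquad\Ric(\nu,e)=o(f^{-\frac32}),\qquad\Ric(e,e)=\frac{1+o(1)}{2f}.
\]
Hence $\Ric>0$ near infinity. Since $\Km\ge0$, the tensor $\Delta_fR_{ij}=-2R_{ikjl}R_{kl}$ is nonpositive. The strong maximum principle for the least eigenvalue gives $\Ric>0$ on $M$, and we are in the previous case.
\end{proof}

\begin{rem}
Theorem \ref{main} also holds if (a)--(c) are replaced by the assumption that $\ell_o(p_i,\tau_i)$ and $\tau_iR(p_i)$ are bounded for some $o\in M$ and $\tau_i>0$. This is the case when $N\times\RR$ is an asymptotic soliton in Perelman's sense. Indeed, Lemma \ref{confine} gives $f\le s_i+Dr_i$ along a minimizer from $o$ to $p_i$, for some fixed $D$, so $o\in\Omega_i^D$. Since $R\to0$ on $U_i(D)$, we have $o\in\Omega_i$ for large $i$, and the conclusion of Lemma \ref{exhaust} follows.
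\end{rem}

With no assumption beyond \eqref{soliton}, our proof gives a dichotomy. If $M$ has a compact split limit, then either it is asymptotically cylindrical over that limit, or the caps $\Omega_i$ of Lemma \ref{neck} leave every compact set. In the second case $M$ carries infinitely many disjoint caps of unbounded length, each containing a local minimum of $f$. We have neither excluded this case nor found an example of it.

\begin{ques}
Is there a complete steady gradient Ricci soliton with a compact split limit whose caps leave every compact set? In particular, can (a)--(c) be omitted from Theorem \ref{main} when $n=4$?
\end{ques}

\end{document}
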